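\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gj}{\mathfrak j}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\oK}{\overline K}
\newcommand{\ok}{\overline k}
\newcommand{\oO}{\overline{\mathcal O}}
\newcommand{\om}{\overline{\mathfrak m}}

\newtheorem{stheorem}{Theorem}[section]
\newtheorem{sclaim}[stheorem]{Claim}
\newtheorem{scorollary}[stheorem]{Corollary}
\newtheorem{slemma}[stheorem]{Lemma}
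\newtheorem{sproposition}[stheorem]{Proposition}

\begin{document}

\title[Tame descent over henselian fields]{Tame descent of parabolic subgroups and torsors over henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a henselian valued field with value group $\Lambda$ and separably closed residue field of characteristic exponent $p$. Assume that $\Lambda/\ell\Lambda$ is cyclic for all primes $\ell\neq p$. We show that minimal parabolic subgroups of all reductive $K$--groups remain minimal over the maximal tame extension $K_t$, and that $H^1(K,G)=H^1(K_t,G)^{\Gal(K_t/K)}$ for every smooth connected affine $K$--group $G$. The condition on $\Lambda$ is necessary. This extends a theorem of Gille and Prasad on discrete valuations and groups that are quasi-split over $K_t$.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Linear algebraic groups, Galois cohomology, henselian fields, tame ramification.

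\medskip

\noindent{\bf MSC: 20G10, 20G25, 12J10}.

\section{Introduction}

Let $(K,v)$ be a henselian valued field with valuation ring $\cO$, value group $\Lambda$ and residue field $k$ of characteristic exponent $p$. The valuation may have any rank, and $K$ need not be perfect or defectless. We write $K_{nr}\subset K_t$ for the maximal unramified and tamely ramified extensions of $K$. Reductive groups are connected.

Suppose for a moment that $\Lambda=\ZZ$ and that $k$ is separably closed. Gille \cite[th.~1.1]{G} and, by another method, Prasad \cite[th.~4.4]{Pr} proved that quasi-splitness of semisimple groups descends from $K_t$ to $K$. Gille also showed that $H^1(K_t/K,G)=1$ when the semisimple group $G$ is split, or is quasi-split over $K_t$ and simply connected or adjoint \cite[prop.~3.1, cor.~3.3]{G}. Both papers use Bruhat--Tits theory over a tame extension.

If $k$ is imperfect, many groups do not become quasi-split over $K_t$, for instance $\SL_1(D)$ for a division algebra $D$ of degree $p$. We remove the assumptions on the group, and we determine exactly which value groups are allowed.

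\begin{stheorem}\label{main}
Assume that $k$ is separably closed. The following are equivalent:

\smallskip

(i) $[\Lambda:\ell\Lambda]\leq \ell$ for every prime $\ell\neq p$;

\smallskip

(ii) for every reductive $K$--group $G$ and every minimal parabolic $K$--subgroup $P$ of $G$, the group $P_{K_t}$ is a minimal parabolic subgroup of $G_{K_t}$;

\smallskip

(iii) for every smooth connected affine $K$--group $G$, restriction is a bijection
$$
H^1(K,G)\ \xrightarrow{\ \sim\ }\ H^1(K_t,G)^{\Gal(K_t/K)};
$$

(iv) quasi-splitness of semisimple simply connected $K$--groups descends from $K_t$ to $K$.
\end{stheorem}

The theorem of Gille and Prasad is (iv) for $\Lambda=\ZZ$. Assertion (ii) says that the Tits indices of $G$ and $G_{K_t}$ have the same distinguished vertices. In particular, an anisotropic semisimple group stays anisotropic over $K_t$. As far as we know, (ii) and (iii) are new in this generality even for $\Lambda=\ZZ$. Condition (i) holds for all subgroups of $\QQ$, and for groups of higher rank such as $\ZZ\times\QQ$. The two sets in (iii) are non-trivial in general, unlike those in Serre's Conjecture~I and its recent extension to imperfect fields \cite{LZ}.

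Our method also gives a statement that needs no assumption on $k$ or $\Lambda$.

\begin{stheorem}\label{torus}
Over any henselian valued field $K$, every smooth connected affine group $G$ contains a $K$--torus $S$ such that $S_{K_t}$ is a maximal split torus of $G_{K_t}$.
\end{stheorem}

This may be compared with \cite[5.1.12]{BT}, which concerns unramified extensions of discretely valued fields, and with the existence of maximal tori in loop reductive groups \cite{GP}.

Under (i), Theorem \ref{main} shows that torsors and flag varieties with a $K_t$--point have a $K$--point (Corollary \ref{cycles}). This does not extend to all homogeneous spaces, even if $\Lambda=\ZZ$ and the stabilizers are maximal tori (Proposition \ref{example}).

The proofs use neither buildings nor the classification of simple groups. Starting from affine lines in $G_{K_t}$, we build in section 2 a smooth model of the subgroup they generate. This model is defined over an extension which may be wild or inseparable, but it carries an action of a finite diagonalizable group. In section 3 we lift tori equivariantly from its special fiber. Section 4 deals with cohomology; the anisotropic case rests on an equation which is solved in the appendix.

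Several ingredients have precedents. The action of a cyclic group on a special fiber is already central in \cite{G,Pr}. Group schemes are attached to valuations on coordinate rings in the theory of generically stable groups \cite[th.~6.11]{HR}, \cite{Ha}. Tame descent through associated graded rings is a known technique, see \cite{TW,DL}. Non-singular equations in nilpotent groups were studied by Shmel'kin \cite{Sh}.

\section{Affine lines and smooth models}

In this section $k$ and $\Lambda$ are arbitrary. We extend $v$ to an algebraic closure $\oK$, with valuation ring $\oO$, maximal ideal $\om$, residue field $\ok$ and value group $\Lambda_\QQ=\Lambda\otimes\QQ$. Let $K_s\subset\oK$ be the separable closure. By ramification theory \cite[\S 5.3]{EP}, $\Gal(K_s/K_t)$ is a pro-$p$-group which acts trivially on $\oK^\times/(1+\om)$, and
$$
\Gal(K_t/K_{nr})\cong\prod_{\ell\neq p}\ZZ_\ell^{\,d_\ell},\qquad d_\ell=\dim_{\mathbb F_\ell}\Lambda/\ell\Lambda .
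$$
If $L\subset K_t$ is finite Galois over $K$, then $\Gal(L/K)$ acts faithfully on the graded ring $\gr L$ associated with $v$.

We shall use Shirshov's theorem in the following form \cite[\S 4.2]{Ro}.

\smallskip

{\it Let $C$ be a subring of a field $E$ and let $a_1,\dots,a_s\in M_N(E)$. If all words of length at most $2N$ in the $a_i$ are integral over $C$, then the $C$--algebra generated by the $a_i$ is a finitely generated $C$--module.}

\smallskip

\noindent If $C$ is a valuation ring of $E$, such an algebra preserves a lattice of $E^N$, because finitely generated torsion-free $C$--modules are free.

\medskip

\noindent{\it Radical extensions.} Let $\Lambda\subset\Lambda'\subset\Lambda_\QQ$ be a group such that $M=\Lambda'/\Lambda$ is finite. Write $M$ as a direct sum of cyclic groups of orders $m_j$, generated by the classes of elements $\delta_j\in\Lambda'$. Choose $t_j\in\oK$ with $v(t_j)=\delta_j$ and $t_j^{m_j}\in K$. We call the field $K'$ generated over $K$ by the $t_j$ a {\it radical extension with group $M$}. The order of $M$ may be divisible by $p$.

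The monomials $\prod t_j^{e_j}$ with $0\leq e_j<m_j$ have distinct values modulo $\Lambda$. They thus form a basis of $K'$ and define an $M$--grading of $K'$. The valuation ring $\cO'$ of $K'$ and its maximal ideal are graded, and the residue field is $k$, placed in degree $0$. So the diagonalizable $\cO$--group $\mu=D(M)$ acts on $\Spec\cO'$ and fixes its closed point. Moreover $\Spec K'$ is a $\mu_K$--torsor over $K$.

\medskip

\noindent{\it Lines.} A {\it line} in an affine algebraic group $G$ over a field $L$ is a morphism of $L$--schemes $u:\mathbb A^1_L\to G$ with $u(0)=1$. A family of lines generates a smooth connected closed $L$--subgroup, and a suitable finite product of the lines and their inverses maps onto this subgroup \cite[2.2]{Bo}. Lines in a torus are constant, so a solvable group generated by lines is unipotent.

\begin{sproposition}\label{model}
Let $H$ be a smooth connected affine $K$--group which is not unipotent. Assume that $H_L$ is generated by finitely many lines, where $L\subset K_t$ is finite Galois over $K$. Then there are a radical extension $K'/K$ and a graded Hopf $\cO'$--subalgebra $B$ of $K[H]\otimes_KK'$ such that $\cH=\Spec B$ is a smooth model of $H_{K'}$ and $\cH_k^0$ is not solvable.
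\end{sproposition}

\begin{proof}
Put $\Gamma=\Gal(L/K)$ and embed $H$ in $\SL_N$. We may assume that the generating set of lines $u_1,\dots,u_s$ is stable under $\Gamma$ and under pointwise inversion. Write
$$
u_i(x)=1+\sum_{j\geq1}a_{ij}x^j,\qquad a_{ij}\in M_N(L).
$$
We give the letter $a_{ij}$ the weight $j$, and denote by $|w|$ the total weight of a word $w$.

\smallskip

\noindent{\it The critical radius.} Some non-empty word of length at most $2N$ in the $a_{ij}$ is not nilpotent. Otherwise Shirshov's theorem, applied to the matrices $x^{-1}a_{ij}$ over $L[x]$, would show that all long words vanish, and $H$ would be unipotent. We can therefore put
$$
r=\max\bigl(-v(\alpha)/|w|\bigr)\in\Lambda_\QQ,
$$
where $w$ runs over the non-empty words of length at most $2N$ and $\alpha$ over the non-zero eigenvalues of $w$. Let $w_0$ be a word at which the maximum is attained, and choose $c\in\oK$ with $v(c)=r$. For all these words, $c^{|w|}w$ is integral over $\oO$. By Shirshov's theorem the matrices $c^ja_{ij}$ preserve an $\oO$--lattice $\cV\subset\oK^N$. Furthermore $c^{|w_0|}w_0$ has an eigenvalue which is a unit.

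\smallskip

\noindent{\it A valuation on $\oK[H]$.} Let $\Phi_n:\mathbb A^{ns}_{\oK}\to H_{\oK}$ be the product of $n$ copies of $u_1(cx_1)\cdots u_s(cx_s)$, taken in independent variables. It is dominant for large $n$. Every product of maps $u_i(c\,\cdot)$ in independent variables is obtained from some $\Phi_n$ by setting variables equal to zero. For $f\in\oK[H]$, let $\omega_n(f)$ be the Gauss valuation of the polynomial $f\circ\Phi_n$, that is, the least valuation of its coefficients. Then $\omega_{n+1}\leq\omega_n$.

\begin{sclaim}\label{stationary}
The sequence of functions $(\omega_n)$ is eventually constant.
\end{sclaim}

First fix $f$. We have $f=\varphi\circ\rho$, where $\rho$ is a finite sum of tensor powers of the standard representation and $\varphi$ is a linear form on its endomorphism algebra. The coefficients of the polynomials $\rho(u_i(cx))$ preserve a lattice. By Shirshov's theorem they generate an $\oO$--algebra which is a finitely generated module. This algebra is the increasing union of the modules $\mathfrak A_n$ spanned by the coefficients of $\rho\circ\Phi_n$, so the sequence $(\mathfrak A_n)$ is stationary. Hence $\omega_n(f)=\min v(\varphi(\mathfrak A_n))$ has an eventual value $\omega(f)$. The function $\omega$ is a valuation on the domain $\oK[H]$ which extends $v$ and has value group $\Lambda_\QQ$.

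Put $\cA=\{f\in\oK[H]:\omega(f)\geq0\}$. Then $\cA/\om\cA=\cA/\{\omega>0\}$ is a domain, of transcendence degree at most $\dim H$ over $\ok$. In this domain the conditions $\omega_n>0$ define a decreasing sequence of prime ideals $\mathfrak p_n$ with zero intersection. A strict inclusion $\mathfrak p_{n+1}\subsetneq\mathfrak p_n$ makes the transcendence degree of the quotient grow. So $\mathfrak p_n=0$ for large $n$. For such $n$, the equality $\omega(f)=0$ implies $\omega_n(f)=0$, and by scaling $\omega=\omega_n$. This proves Claim \ref{stationary}.

From now on we fix $n$ with $\omega=\omega_n$. Let $\cO_\omega$ be the valuation ring of $\omega$ in the function field $E=\oK(H)$. Its maximal ideal is $\om\cO_\omega$.

\begin{sclaim}\label{finite}
There is a finite set $\Sigma\subset\cA$ such that $\cO_\omega$ is a local ring of every $\oO$--subalgebra of $\cA$ containing $\Sigma$.
\end{sclaim}

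Consider the tower $\oK\subset E\subset\oK(x_1,\dots,x_{ns})$ given by $\Phi_n$, with the Gauss valuation. At each step, the transcendence degree of the residue extension is at most that of the field extension. Equality holds for the whole tower, hence for $E/\oK$. Kuhlmann's generalized stability theorem therefore applies \cite[th.~1.1 and 1.3]{Ku}. It provides a transcendence basis $y_1,\dots,y_d\in\cO_\omega$ of $E/\oK$, with algebraically independent residues, such that the extension of henselizations $E^h/E_0^h$ is unramified, where $E_0=\oK(y_1,\dots,y_d)$. This means that the residue extension is separable of degree $[E^h:E_0^h]$. The valuation ring $\cO_0$ of $E_0$ is a localization of $\oO[y_1,\dots,y_d]$.

The integral closure $C$ of $\cO_0$ in $E$ is semilocal, and $\cO_\omega$ is its localization at a maximal ideal. Choose $b\in C$ lying in all the other maximal ideals, whose residue at $\omega$ is a non-zero primitive element of the residue extension. Let $Q$ be the characteristic polynomial of $b$ for $E/E_0$. Decomposing $E\otimes_{E_0}E_0^h$, we see that the reduction of $Q$ is the product of the minimal polynomial of the residue of $b$ and a power of the variable. So $Q'(b)$ is a unit of $\cO_\omega$. In particular $E=E_0(b)$ is separable over $E_0$, and thus $Q'(b)C\subset\cO_0[b]$.

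It follows that $\cO_\omega$ is a localization of $\oO[y_1,\dots,y_d,b]$. Write $y_1,\dots,y_d,b$ as fractions $f/g$ with $f,g\in\cA$ and $\omega(g)=0$. The set $\Sigma$ of these numerators and denominators satisfies Claim \ref{finite}.

\smallskip

A family $(e_a)$ of non-zero elements of $\oK[H]$ is {\it orthogonal} if
$$
\omega\Bigl(\sum c_ae_a\Bigr)=\min_a\bigl(v(c_a)+\omega(e_a)\bigr)\qquad\text{for all } c_a\in\oK .
$$
Equivalently, the initial forms $\widetilde e_a$ are linearly independent over $\gr\oK$. The next step is the only one in this proof that uses the tameness of $L/K$.

\begin{sclaim}\label{orthogonal}
Every finite dimensional $K$--subspace $W$ of $K[H]$ has a $K$--basis which is orthogonal.
\end{sclaim}

For $f\in\oK[H]$ write $f\circ\Phi_n=\sum_\nu f_\nu\,(cx)^\nu$, in multi-index notation. The linear forms $f\mapsto f_\nu$ are defined over $L$, and $\omega(f)=\min_\nu(v(f_\nu)+r|\nu|)$. Take a non-zero $e\in W_L$, and an index $\nu$ at which the minimum is attained for $e$. Then $W_{\oK}$ is the orthogonal sum of $\oK e$ and the hyperplane $f_\nu=0$, which is defined over $L$. By induction, $W_L$ has an orthogonal basis. Hence $\gr W_L$ is free of rank $\dim W$ over $\gr L$, and
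$$
\gr W_{\oK}=\gr W_L\otimes_{\gr L}\gr\oK .
$$
Since $\Gamma$ permutes the $u_i$ and preserves $v$, it preserves $\omega$ on $L[H]$. So $\Gamma$ acts semilinearly on $\gr W_L$.

The action of $\Gamma$ on the domain $\gr L$ is faithful. By independence of characters there are $b_1,\dots,b_{|\Gamma|}\in L^\times$ such that $\det\bigl(\gamma(\widetilde b_i)\bigr)_{i,\gamma}\neq0$. This determinant is homogeneous, hence invertible in $\gr L$. For a non-zero $f\in W_L$, the form $\widetilde f$ is therefore a $\gr L$--linear combination of the elements $\sum_{\gamma}\gamma(\widetilde b_i)\gamma(\widetilde f)$. Each of these is either zero or the initial form of $\sum_\gamma\gamma(b_if)\in W$. So the initial forms of elements of $W$ generate $\gr W_L$. As all non-zero homogeneous elements of $\gr L$ are invertible, we can extract a basis from them. This proves Claim \ref{orthogonal}.

\smallskip

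\noindent{\it The model.} Choose a finite dimensional subcoalgebra $W\subset K[H]$ which is stable under the antipode, contains the matrix entries of $H\subset\SL_N$, and satisfies $\Sigma\subset W_{\oK}$. Let $(e_a)$ be an orthogonal $K$--basis of $W$. Let $K'$ be a radical extension whose value group is generated by $\Lambda$ and the $\omega(e_a)$. Multiplying the $e_a$ by homogeneous elements of $K'$, we get an orthogonal basis $(f_a)$ of $W_{K'}$ consisting of homogeneous elements with $\omega(f_a)=0$. Let $B$ be the $\cO'$--algebra generated by the $f_a$. It is graded, and $B\otimes_{\cO'}K'=K'[H]$.

Write the coproduct of $f_a$ as $\sum c_{a'a''}f_{a'}\otimes f_{a''}$ with $c_{a'a''}\in K'$. Then
$$
f_a(\Phi_{2n}(x,y))=\sum c_{a'a''}\,f_{a'}(\Phi_n(x))\,f_{a''}(\Phi_n(y)).
$$
The products on the right have linearly independent reductions, so $\min v(c_{a'a''})=\omega_{2n}(f_a)=0$. The antipode preserves $\omega$, because the set of lines is stable under inversion. Finally $f_a(1)=f_a(\Phi_n(0))$ is integral. Thus $\cH=\Spec B$ is a flat $\cO'$--group scheme of finite type. It is finitely presented, like every flat scheme of finite type over a domain \cite[I.3.4.7]{RG}.

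The algebra $B\otimes_{\cO'}\oO\subset\cA$ contains $W_{\oK}\cap\cA$, hence $\Sigma$. By Claim \ref{finite}, one of the local rings of $\cH_{\ok}$ is the field $\cO_\omega/\om\cO_\omega$. So the algebraic group $\cH_{\ok}$ is smooth. The smooth locus of $\cH\to\Spec\cO'$ is open and contains the special fiber, so it contains the unit section. Therefore all fibers are smooth, and $\cH$ is smooth.

The matrix entries in a basis of $\cV$ lie in $W_{\oK}\cap\cA$, so $\cH_{\oO}$ acts on $\cV$. The lines $x\mapsto u_i(cx)$ extend to morphisms $\mathbb A^1_{\oO}\to\cH_{\oO}$, since $\omega_1\geq\omega$. If $\cH^0_k$ were solvable, their reductions would generate a unipotent group. The $c^ja_{ij}$ would then act on $\cV/\om\cV$ by strictly triangular matrices in a common basis. This is impossible, because $c^{|w_0|}w_0$ has a unit eigenvalue.
\end{proof}

\section{Tori and parabolic subgroups}

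We begin with the special fiber. If a diagonalizable $k$--group $\mu$ acts on a smooth affine $k$--group $J$, the fixed subgroup $J^\mu$ is smooth with Lie algebra $\Lie(J)^\mu$ \cite[A.8.10]{CGP}. Recall also that a smooth connected affine group has a maximal torus defined over the ground field \cite[18.2]{Bo}. Consequently tori lift isomorphically along surjections with smooth connected unipotent kernel.

\begin{slemma}\label{fixed}
Let $J$ be a smooth connected affine $k$--group which is not unipotent. Let $\mu=D(M)$ act on $J$ by group automorphisms, with $M$ finite.

\smallskip

(1) If $M$ is a $p$--group, then $(J^\mu)^0$ is not unipotent.

(2) If $J$ is not solvable and the prime-to-$p$ part of $M$ is cyclic, then $(J^\mu)^0$ is not unipotent.

(3) In all cases, $J$ contains a non-trivial $\mu$--stable $k$--torus.
\end{slemma}

\begin{proof}
For (1) and (2) we may assume that $k$ is algebraically closed.

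(1) By induction on $|M|$ we may take $p>1$ and $\mu=\mu_p$. Embed $J\rtimes\mu_p$ in some $\GL_N$, and let $\delta$ be the standard generator of $\Lie(\mu_p)$. Then $\gj=\Lie(J)$ is the direct sum of $[\gj,\delta]$ and of $\gj_0=\Lie(J^\mu)$, which commutes with $\delta$. The conjugation map
$$
J\times(\delta+\gj_0)\longrightarrow\delta+\gj
$$
has surjective differential at $(1,\delta)$, so it is dominant. Suppose that $(J^\mu)^0$ is unipotent. Then $\gj_0$ consists of nilpotent matrices. So the characteristic polynomial is constant on $\delta+\gj_0$, and hence on $\delta+\gj$. Applying this to $\delta+tX$ and taking top degree terms in $t$, we find that every $X\in\gj$ is nilpotent. But $J$ contains a non-trivial torus, a contradiction.

(2) Write $\mu=\mu'\times\mu''$, with $\mu'$ cyclic of order prime to $p$ and $\mu''$ of $p$--power order. A generator of $\mu'$ acts by a semisimple automorphism. By Steinberg's theorem \cite[th.~7.5]{St}, it preserves a Borel subgroup of $J$ and a maximal torus $T$ of that subgroup. The sum of the positive coroots of $J/R_u(J)$ is a non-zero $\mu'$--invariant cocharacter of $T$. So $(J^{\mu'})^0$ is not unipotent, and we apply (1) to the action of $\mu''$ on it.

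(3) We argue by induction on $\dim J+|M|$, the case $M=0$ being clear. Choose a subgroup $\nu\subset\mu$ of prime order, of order $p$ if possible. If $(J^\nu)^0$ is not unipotent, we apply the induction hypothesis to the action of $\mu/\nu$ on it. Otherwise $\mu$ is \'etale by (1), and $J$ is solvable by (2). If $J$ is commutative, we take its unique maximal torus.

If not, let $U$ be the last non-trivial term of the derived series of $J$. It is smooth, connected, commutative, unipotent and $\mu$--stable. By induction $J/U$ contains a non-trivial $\mu$--stable $k$--torus $T$. The homomorphisms $T_{k_s}\to J_{k_s}$ lifting the inclusion form a principal homogeneous set under the group of algebraic $1$--cocycles $T_{k_s}\to U_{k_s}$. This group is uniquely $|M|$--divisible. One of the lifts is defined over $k$. The barycenter of its translates under $\mu(k_s)$ is then a $\mu$--equivariant lift defined over $k$, and we take its image.
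\end{proof}

\begin{slemma}\label{hensel}
Let $K'/K$ be a radical extension with group $M$, and put $\mu=D(M)$. Let $Y$ be a smooth separated $\cO'$--scheme with an action of $\mu$ lifting its action on $\Spec\cO'$. Then every $\mu_k$--fixed point $y\in Y(k)$ lifts to a $\mu$--equivariant section of $Y\to\Spec\cO'$.
\end{slemma}

\begin{proof}
Since $\mu$ is finite locally free and the orbit of $y$ is one point, $y$ has a $\mu$--stable affine open neighborhood. So we may assume that $Y$ is the spectrum of an $M$--graded ring, in which the ideal of $y$ is graded. Choose homogeneous elements of this ideal which give a basis of the cotangent space of $Y_k$ at $y$. Their zero scheme $Y'$ is $\mu$--stable, and it is \'etale over $\cO'$ at $y$. As $\cO'$ is henselian, $Y'$ has a section $s$ through $y$.

The two morphisms $\mu\times_\cO\Spec\cO'\to Y'$ given by $(\zeta,x)\mapsto s(\zeta x)$ and $(\zeta,x)\mapsto\zeta s(x)$ have the same projection to $\Spec\cO'$. Both are constant with value $y$ on $\mu_k$, which contains all closed points of the source. So they factor through the \'etale locus of $Y'$, and they coincide.
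\end{proof}

We now name the assumptions of Theorem \ref{main}:

\smallskip

$(\mathrm C)$ {\it $k$ is separably closed and $[\Lambda:\ell\Lambda]\leq\ell$ for all primes $\ell\neq p$.}

\begin{sproposition}\label{key}
Let $G$ be a smooth connected affine $K$--group such that the lines of $G_{K_t}$ generate a subgroup which is not unipotent. Then $G$ contains a non-trivial $K$--torus which splits over $K_t$. Under $(\mathrm C)$, it contains a non-trivial split $K$--torus.
\end{sproposition}

\begin{proof}
The subgroup generated by all the lines is Galois stable, so it descends to a $K$--subgroup $H$ of $G$. Finitely many lines suffice to generate it, and they are defined over a finite Galois extension $L\subset K_t$. Proposition \ref{model} gives a radical extension $K'$, with group $M$ say, and a model $\cH$. The grading defines an action of $\mu=D(M)$ on $\cH$ which lifts its action on $\Spec\cO'$ and respects the group law. It induces an action by group automorphisms on the non-solvable $k$--group $J=\cH^0_k$.

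By Lemma \ref{fixed}.(3), $J$ contains a non-trivial $\mu$--stable torus $T$. Under $(\mathrm C)$, the prime-to-$p$ part of $M$ is cyclic, because the $\ell$--torsion of $\Lambda_\QQ/\Lambda$ is isomorphic to $\Lambda/\ell\Lambda$. In that case Lemma \ref{fixed}.(2) lets us choose $T$ split and contained in $J^\mu$.

Since $\cO$ is henselian, $T$ lifts to an $\cO$--torus $\cT$, whose generic fiber splits over $K_{nr}$. The automorphism scheme of $\cT$ is \'etale, so the action of $\mu$ lifts uniquely to $\cT$ and factors through the prime-to-$p$ quotient of $\mu$. Let $\mu$ act diagonally on $\cT_{\cO'}$. The functor $Y=\underline{\mathrm{Hom}}_{\cO'\text{-gr}}(\cT_{\cO'},\cH)$ is a smooth separated $\cO'$--scheme \cite[XI.4.2]{SGA3}, and $\mu$ acts on it by transport of structure. The inclusion $T\subset\cH_k$ is a fixed $k$--point. By Lemma \ref{hensel} it lifts to an equivariant homomorphism $\cT_{\cO'}\to\cH$, which is non-trivial over $K'$ by flatness.

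Descent along the $\mu_K$--torsor $\Spec K'$ gives a non-trivial $K$--homomorphism $T'\to H$, where $T'$ is the twist of $\cT_K$ by this torsor. Only the prime-to-$p$ quotient of $\mu$ acts, so $T'$ splits over $K_t$. Under $(\mathrm C)$ the action on $\cT$ is trivial and $T'$ is split. The image of $T'$ is the required torus.
\end{proof}

To handle all smooth connected affine groups, we use the Borel--Tits theory as developed in \cite{CGP}. The quotient of such a group by its unipotent $K$--radical is pseudo-reductive. Pseudo-reductivity is preserved by separable field extensions and passes to centralizers of tori \cite[1.1.9, 1.2.4]{CGP}. For reductive groups, pseudo-parabolic subgroups are just parabolic subgroups.

\begin{slemma}\label{central}
Let $G$ be a pseudo-reductive $K$--group, let $S_0\subset G$ be a $K$--torus, and put $Z=Z_G(S_0)$. Assume one of the following:

\smallskip

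(a) $S_0$ is maximal among the $K$--tori of $G$ which split over $K_t$;

(b) $(\mathrm C)$ holds and $S_0$ is a maximal split $K$--torus of $G$.

\smallskip

\noindent Then $Z$ has a central $K$--torus $S\supset S_0$ such that $S_{K_t}$ is a maximal split torus of $G_{K_t}$.
\end{slemma}

\begin{proof}
Suppose that $Z_{K_t}$ has a non-central cocharacter $\lambda$. Its subgroups $U(\lambda)$ and $U(-\lambda)$ are split unipotent, and together with the centralizer of $\lambda$, which normalizes them, they generate $Z_{K_t}$ \cite[2.1.8, 2.1.10]{CGP}. So $U(\lambda)$ and $U(-\lambda)$ generate a non-trivial smooth connected normal subgroup $H$. By pseudo-reductivity, $H$ is not unipotent.

Split unipotent groups are affine spaces, so $H$ is generated by lines and hence is not solvable. Its image in $(Z/S_0)_{K_t}$ is not solvable either, and Proposition \ref{key} applies to $Z/S_0$. The preimage in $Z$ of the torus it provides contradicts the maximality of $S_0$.

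Thus all split tori of $Z_{K_t}$ are central. The largest one is Galois stable and descends to a central $K$--torus $S\supset S_0$. Any split torus of $G_{K_t}$ containing $S_{K_t}$ lies in $Z_{K_t}$, so it equals $S_{K_t}$.
\end{proof}

\noindent{\it Proof of Theorem \ref{torus}.} Let $R$ be the unipotent $K$--radical of $G$. Tori of $G_{K_t}$ embed in $(G/R)_{K_t}$, and $K$--tori of $G/R$ lift to $G$. So we may assume that $G$ is pseudo-reductive, and we apply Lemma \ref{central}.(a). \qed

\medskip

Let $G$ be a smooth connected affine group over a field $F$. By a {\it couple} of $G$ we mean a pair $(P,S)$, where $P$ is a minimal pseudo-parabolic $F$--subgroup and $S\subset P$ is a maximal split $F$--torus of $G$. We need the following facts \cite[2.2.10, 3.5.7, C.2.3--C.2.5]{CGP}.

\begin{itemize}
\item The pseudo-parabolic subgroups of $G$ are the preimages of those of its maximal pseudo-reductive quotient.
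\item Let $G$ be pseudo-reductive, let $S$ be a maximal split torus, and let $\lambda$ be a cocharacter of $S$ with $Z_G(\lambda)=Z_G(S)$. Then $(P_G(\lambda),S)$ is a couple.
\item The group $G(F)$ acts transitively on couples, and the stabilizer of $(P,S)$ is $Z_G(S)(F)$.
\end{itemize}

\begin{sproposition}\label{couple}
Assume $(\mathrm C)$, and let $G$ be a smooth connected affine $K$--group. Then $G_{K_t}$ has a couple which is defined over $K$. Every minimal pseudo-parabolic $K$--subgroup of $G$ remains minimal over $K_t$.
\end{sproposition}

\begin{proof}
As above, we may assume that $G$ is pseudo-reductive. Let $S_0$ be a maximal split $K$--torus, and choose a cocharacter $\lambda$ of $S_0$ with $Z_G(\lambda)=Z_G(S_0)$. The minimal pseudo-parabolic $K$--subgroups are the $G(K)$--conjugates of $P=P_G(\lambda)$. The torus $S$ given by Lemma \ref{central}.(b) contains $S_0$ and is central in $Z_G(S_0)$. Hence $Z_G(S)=Z_G(\lambda)$, and $(P_{K_t},S_{K_t})$ is a couple.
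\end{proof}

\section{Cohomology and $0$--cycles}

We first treat anisotropic groups, for which no condition on $\Lambda$ is needed.

\begin{slemma}\label{equation}
Let $G$ be a smooth connected affine $K$--group such that $G_{K_t}$ contains no non-trivial split torus. Let $n\geq1$ be prime to $p$ and let $g_1,\dots,g_n\in G(K)$. Then there is a unique $x\in G(K)$ such that
$$
xg_1\,xg_2\cdots xg_n=1 .
$$
\end{slemma}

\begin{proof}
If $p=1$, then $K_t=\oK$ and $G$ is a unipotent group in characteristic zero, so Lemma \ref{nilpotent} applies. Assume that $p>1$ and embed $G$ in $\GL_N$.

We claim that the eigenvalues of any $g\in G(K)$ lie in $1+\om$. The group $\oK^\times/(1+\om)$ has no $p$--torsion. So we may replace $g$ by $g^{p^m}$ with $m$ large if $K$ has characteristic $p$, and by its semisimple part if $K$ has characteristic zero. Then $g$ is semisimple and lies in a $K$--torus $T$, namely any maximal $K$--torus of $Z_G(g)^0$.

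Let $\chi$ be a character of $T_{K_s}$. Its orbit under $\Gal(K_s/K_t)$ has $p$--power cardinality $q$. The product of the characters in this orbit is trivial, since $T_{K_t}$ is anisotropic. Their values at $g$ are all congruent to $\chi(g)$ modulo $1+\om$. So $\chi(g)^q\in1+\om$, whence $\chi(g)\in1+\om$. This proves the claim.

By Shirshov's theorem, a finitely generated subgroup of $G(K)$ therefore preserves an $\cO$--lattice. It acts on the reduction of this lattice by unipotent elements. By Kolchin's theorem it is then conjugate under $\GL_N(K)$ to a subgroup of the group $I(\cO)$ of the appendix. Apply this to the subgroup generated by the $g_i$. Lemma \ref{iwahori} gives a solution $x\in\GL_N(K)$ in the Zariski closure of that subgroup, hence in $G(K)$. For uniqueness, apply the same lemma after conjugating the subgroup generated by the $g_i$ and two solutions into $I(\cO)$.
\end{proof}

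\begin{sproposition}\label{anisotropic}
Assume that $k$ is separably closed, and let $G$ be as in Lemma \ref{equation}. Then $H^1(K_t/K,G)=1$.
\end{sproposition}

\begin{proof}
A finite subextension of $K_t/K$ is a tower of cyclic extensions. So it suffices to show that $H^1(L/K,G)=1$ when $\Gal(L/K)=\langle\sigma\rangle$ is cyclic of order $n$ prime to $p$. Let $z$ be a cocycle and put $g_i=z_{\sigma^i}$ for $i\in\ZZ/n\ZZ$, so that $\sigma(g_i)=g_1^{-1}g_{i+1}$. By Lemma \ref{equation} over $L$, there is a unique $x\in G(L)$ with $xg_1\cdots xg_n=1$. Applying $\sigma$, we see that $x'=\sigma(x)g_1^{-1}$ satisfies
$$
x'g_2\cdots x'g_n\,x'g_1=1 .
$$
A product equal to $1$ remains so after a cyclic permutation of its factors. Hence $x'=x$, that is, $z_\sigma=x^{-1}\sigma(x)$.
\end{proof}

\begin{slemma}\label{tametorus}
Assume $(\mathrm C)$, and let $S$ be a $K$--torus split by a finite extension $L\subset K_t$. Then $H^1(K_t/K,S)=0$ and $S(K)=N_{L/K}S(L)$.
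\end{slemma}

\begin{proof}
The group $\Gamma=\Gal(K_t/K)$ has order prime to $p$ and cohomological dimension at most $1$. For $\ell\neq p$, multiplication by $\ell$ on $S(K_t)$ is surjective with finite kernel. It is thus surjective on $H^1(\Gamma,S(K_t))$ and injective on $H^2(\Gamma,S(K_t))$. The first group is killed by $[L:K]$ and the second is a prime-to-$p$ torsion group, so both vanish. By Hilbert 90, $H^2(\Gal(L/K),S(L))$ injects into the second one. As $L/K$ is cyclic, this gives $S(K)/N_{L/K}S(L)=0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} Suppose that (i) fails. There are then a prime $\ell\neq p$ and $a,b\in K^\times$ whose values are linearly independent in $\Lambda/\ell\Lambda$. Norms from $K(\sqrt[\ell]{a})$ have values in $\ell\Lambda+\ZZ v(a)$, so the symbol algebra $D=(a,b)_\ell$ is not split. It splits over $K_t$. The group $\SL_1(D)$ violates (ii) and (iv), and the group $\PGL_\ell$ violates (iii).

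Now assume (i). Proposition \ref{couple} gives (ii), and (iv) is a special case of (ii). It remains to prove (iii). The group $\Gamma=\Gal(K_t/K)$ has a topological generator $\sigma$.

\smallskip

\noindent{\it Injectivity.} Twists of $G$ are again smooth connected affine groups. By twisting \cite[I.5.3]{Se}, it is enough to prove that $H^1(\Gamma,G(K_t))=1$. Let $z$ be a cocycle. By Proposition \ref{couple}, $G_{K_t}$ has a couple $(P,S)$ defined over $K$. The same proposition, applied to ${}_zG$, gives a couple which is stable under the twisted action of $\Gamma$. It has the form $g(P,S)g^{-1}$ with $g\in G(K_t)$. The cocycle $g^{-1}z_\gamma\,\gamma(g)$ then stabilizes $(P,S)$, so it takes values in $Z(K_t)$, where $Z=Z_G(S)$. By Hilbert 90 the sequence
$$
1\to S(K_t)\to Z(K_t)\to(Z/S)(K_t)\to1
$$
is exact, and $(Z/S)_{K_t}$ contains no non-trivial split torus. Proposition \ref{anisotropic} and Lemma \ref{tametorus} show that $H^1(\Gamma,Z(K_t))=1$. Hence $[z]=1$.

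\smallskip

\noindent{\it Surjectivity.} Let $Y$ be a $G$--torsor over $K_t$ whose class is fixed by $\sigma$. Then $Y$ has a $\sigma$--semilinear automorphism $\tau$ which commutes with the action of the $K$--group $G$. Conjugation by $\tau$ is a semilinear automorphism of the smooth connected affine $K_t$--group $G'=\underline{\mathrm{Aut}}_G(Y)$. Choose a couple $(P,S)$ of $G'$ and put $Z=Z_{G'}(S)$. After composing $\tau$ with an element of $G'(K_t)$, we may assume that it stabilizes $(P,S)$.

All these data descend to a finite extension $L\subset K_t$ of $K$ over which $S$ is split. We keep the same notation over $L$, and put $n=[L:K]$. Now $g=\tau^n$ is $L$--linear and stabilizes $(P,S)$, so $g\in Z(L)$. It commutes with $\tau$. Let $\overline g$ be its image in $(Z/S)(L)$. By Lemma \ref{equation} there is a unique $\overline h\in(Z/S)(L)$ with $\overline h^{\,n}\overline g=1$, and by uniqueness $\overline h$ is fixed by $\tau$. Lift it to $h\in Z(L)$. Then $(h\tau)^n$ has trivial image in $Z/S$. Replacing $\tau$ by $h\tau$, we may assume that $g\in S(L)$.

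Conjugation by $\tau$ is now a descent datum on $S$. It defines a $K$--torus $S_1$ split by $L$, and $g\in S_1(K)$. By Lemma \ref{tametorus} there is $s\in S_1(L)$ with $N_{L/K}(s)=g^{-1}$. Then $(s\tau)^n=1$. So $s\tau$ is a Galois descent datum on the affine $L$--scheme $Y$, compatible with the action of $G$. Thus $Y$ comes from a $G$--torsor over $K$. \qed

\medskip

Applying Theorem \ref{main} to $K_{nr}$, which has value group $\Lambda$, we obtain a statement for arbitrary residue fields.

\begin{scorollary}
Assume that $[\Lambda:\ell\Lambda]\leq\ell$ for all primes $\ell\neq p$, and let $G$ be a smooth connected affine $K$--group. Then
$$
H^1(K_t/K_{nr},G)=1\qquad\text{and}\qquad H^1(K_{nr}/K,G)=H^1(K_t/K,G).
$$
If $G$ is reductive, the minimal parabolic subgroups of $G_{K_{nr}}$ remain minimal over $K_t$. \qed
\end{scorollary}

\begin{scorollary}\label{cycles}
Assume $(\mathrm C)$. Let $X$ be a torsor under a smooth connected affine $K$--group, or the $K$--variety of parabolic subgroups of a given type in a reductive $K$--group. If $X$ has a $K_t$--point, or a $0$--cycle of degree prime to $p$, then $X(K)\neq\emptyset$.
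\end{scorollary}

\begin{proof}
In the second case $X$ has a closed point of degree prime to $p$. Its residue field is separable over $K$, and embeds in $K_t$ because $\Gal(K_s/K_t)$ is a normal pro-$p$-subgroup of $\Gal(K_s/K)$. So $X(K_t)\neq\emptyset$ in both cases. For a torsor we apply Theorem \ref{main}.(iii). For a variety of parabolic subgroups, let $P$ be a minimal parabolic $K$--subgroup. By Theorem \ref{main}.(ii), exactly one member of $X(K_t)$ contains $P_{K_t}$, and it is fixed by the Galois group.
\end{proof}

In particular, property $(*)$ of \cite{G}, on $0$--cycles of degree one on the variety of Borel subgroups, holds over these fields in all types, including $E_8$. We make no claim about it over arbitrary fields. The next example, in the spirit of those of Florence \cite{F}, shows that Corollary \ref{cycles} fails for general homogeneous spaces.

\begin{sproposition}\label{example}
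There are a henselian discretely valued field $K$ with separably closed residue field, a semisimple $K$--group $G$, and a homogeneous space $X$ under $G$ whose geometric stabilizers are maximal tori, such that $X(K_t)\neq\emptyset$ and $X(K)=\emptyset$.
\end{sproposition}

\begin{proof}
Let $a,b,c$ be indeterminates, and let $K$ be the fraction field of a strict henselization of $\ZZ[a,b,c]_{(2)}$. The extension $L=K(\sqrt[3]2)$ is tame, totally ramified and cyclic; let $\sigma$ generate its Galois group. Consider the symmetric bilinear form
$$
\beta=\langle1,c\rangle\perp\langle a,ac\rangle\perp\langle b,bc\rangle
$$
on $K^6=V_1\oplus V_2\oplus V_3$. The residues of its six coefficients are linearly independent over $k^2$. Put $G=\SO(\beta)$ and $T=\prod\SO(V_i)$.

The maps $V_1\to V_2\to V_3\to V_1$ given by the scalars $1/\sqrt a$, $\sqrt a/\sqrt b$ and $\sqrt b$ define an element of order $3$ in $N_G(T)(\oK)$. Its Galois conjugates differ from it by signs on the planes $V_i$, that is, by elements of $T$. So it defines an element $w$ of order $3$ in $(N_G(T)/T)(K)$, which acts on $G/T$ from the right. Let $X$ be the twist of $G/T$ by $\sigma\mapsto w$. Then $X(L)\neq\emptyset$.

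A $K$--point of $X$ would give three pairwise orthogonal planes in $L^6$, permuted cyclically by $\sigma$. Take a vector $x\in\cO_L^6$ with non-zero reduction $\overline x$ in one of them. Then $\beta(x,\sigma x)=0$. As $\sigma$ acts trivially on the residue field $k$ of $L$, we get $\beta(\overline x,\overline x)=0$ in $k$. This contradicts the linear independence of the coefficients over $k^2$.
\end{proof}

\section{Appendix: an equation in residually unipotent groups}

For elements $g_1,\dots,g_n$ of a group, we write $w(x)=xg_1\,xg_2\cdots xg_n$. The first lemma is classical, compare \cite{Sh}.

\begin{slemma}\label{nilpotent}
Let $\Pi$ be a group with a finite central series whose quotients are uniquely $n$--divisible, and let $g_1,\dots,g_n\in\Pi$. Then $w:\Pi\to\Pi$ is bijective.
\end{slemma}

\begin{proof}
For central $z$ we have $w(xz)=w(x)z^n$. The statement follows by induction on the length of the series.
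\end{proof}

For a local ring $R$, let $I(R)\subset\GL_N(R)$ be the group of matrices which are upper unitriangular modulo the maximal ideal.

\begin{slemma}\label{iwahori}
Let $R$ be a henselian local ring whose residue field $\kappa$ has characteristic $p>0$. Let $n$ be prime to $p$ and let $g_1,\dots,g_n\in I(R)$.

\smallskip

(1) There is a unique $x\in I(R)$ with $w(x)=1$.

(2) Let $f$ be a polynomial over $R$ in the matrix entries. If $f$ vanishes on the group generated by the $g_i$, then $f(x)=0$.
\end{slemma}

\begin{proof}
(1) By Lemma \ref{nilpotent} there is a unique solution $\overline x\in I(\kappa)$. Consider $w$ as an endomorphism of the $R$--scheme $\GL_N$. Up to right translations, its differential at $\overline x$ is $\sum_{j=0}^{n-1}\Ad(h_j)$, where $h_j=\overline x\,\overline g_1\cdots\overline x\,\overline g_j\in I(\kappa)$. The operators $\Ad(h_j)$ are unitriangular in a common basis, so their sum is invertible. Thus $w^{-1}(1)$ is \'etale over $R$ at $\overline x$, and $\overline x$ has a unique lift.

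(2) Let $R_1\subset R$ be the subring generated by the entries of the $g_i$ and the coefficients of $f$, localized at its intersection with the maximal ideal. The henselization of $R_1$ is noetherian and has a local homomorphism to $R$. The hypotheses hold over it, and by (1) the solution over it maps to $x$. So we may assume that $R$ is noetherian, with maximal ideal $\gm$.

For $j\geq1$ the group $I(R/\gm^j)$ is solvable and its elements have $p$--power order. So the images of the $g_i$ generate a finite $p$--group. By Lemma \ref{nilpotent} this finite group contains a solution of $w=1$. By (1) applied to $R/\gm^j$, that solution is the image of $x$. Hence $f(x)\in\gm^j$ for all $j$, and $f(x)=0$ by Krull's intersection theorem.
\end{proof}

\end{document}
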